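\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newcommand{\cf}{{\mathcal F}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\dr}{{\mathbb R}}
\newcommand{\dt}{{\mathbb T}}
\newcommand{\dz}{{\mathbb Z}}
\newcommand{\nin}{\noindent}
\newcommand{\pr}{\noindent{\bf Proof. }}
\newcommand{\ra}{\rightarrow}
\newcommand{\sm}{\setminus}
\newcommand{\thom}{\text{\tt Hom}\,}
\newcommand{\col}{\text{\tt Col}_{\mathcal F}}
\newcommand{\map}{\text{\rm Map}\,}
\newcommand{\hgt}{\text{\rm ht}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}  [thm]{Definition}
\newtheorem{lm}  [thm]{Lemma}
\newtheorem{crl} [thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem} [thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Lov\'asz Conjecture in higher degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Babson and Kozlov proved that $\chi(G)\geq k+4$ whenever
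$\thom(C_{2r+1},G)$ is $k$-connected. This settles the case $d=2$ of
a~more general conjecture of Lov\'asz, in which the odd cycles are
replaced by the graphs of maximal degree at most~$d$, and the predicted
bound is $k+d+2$.

We prove the predicted bound for all $d$, with degeneracy in place of
maximal degree:
\begin{quote}
{\it if $\thom(T,G)$ is $k$-connected for all $d$-degenerate bipartite
graphs $T$, then $\chi(G)\geq k+d+2$,}
\end{quote}
where $d\geq 1$, $k\geq 0$. The bound is sharp. We also construct
single $d$-degenerate graphs, of arbitrarily large odd girth, which
give the same bound.

For maximal degree we prove $\chi(G)\geq k+3+\lfloor\log_2 d\rfloor$.
We show that this is optimal for $d\leq 4$, $k\geq 1$, and that the
general conjecture is false for all $d\geq 3$, $k\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

The lower bounds in this paper are all obtained in the same way: we
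map sparse graphs into a~graph $G$, and bound the chromatic number of
$G$ by the connectivity of the resulting spaces of maps. A~single edge
gives the theorem of Lov\'asz. The odd cycles give one more color, by
the theorem of Babson and Kozlov.

We ask how many further colors are gained when graphs of higher degree
are allowed. The answer turns out to depend on whether sparseness is
measured by the degeneracy or by the maximal degree.

\subsection{Sparse graphs and the complexes $\thom(T,G)$.}
$\,$ \vspace{5pt}

Unless stated otherwise, graphs are finite, undirected, and without
loops. We write $N(v)$ for the set of neighbors of a~vertex $v$, and
$[n]$ for $\{1,\dots,n\}=V(K_n)$. A~graph is {\it $d$-degenerate} if
its vertices can be ordered so that each has at most $d$ earlier
neighbors. A~space is $(-1)$-connected if it is non-empty.

\begin{df}
The polyhedral complex $\thom(T,G)$ has a~cell for each assignment
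$\eta$ of non-empty {\bf lists} $\eta(v)\subseteq V(G)$ to the vertices
of $T$, such that for every edge $uv$ of $T$ each vertex of $\eta(u)$
is adjacent to each vertex of $\eta(v)$. This cell is the product of
the simplices spanned by the lists.
\end{df}

The {\it neighborhood complex} $\cn(G)$ consists of the sets of
vertices of $G$ which have a~common neighbor. Recording the first list
gives a~homotopy equivalence $\thom(K_2,G)\ra\cn(G)$, see~\cite{BK2}.

\subsection{The Lov\'asz conjecture and its general form.}
$\,$ \vspace{5pt}

Our starting point is the following pair of results.

\begin{thm}\label{thm:known}
Let $G$ be a~graph, and let $k\geq -1$, $r\geq 1$.
\begin{enumerate}
\item[(a)] {\rm (Lov\'asz, \cite{Lo}).} If $\cn(G)$ is $k$-connected,
then $\chi(G)\geq k+3$.
\item[(b)] {\rm (Babson and Kozlov, \cite{BK}).} If
$\thom(C_{2r+1},G)$ is $k$-connected, then $\chi(G)\geq k+4$.
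\end{enumerate}
\end{thm}

Schultz \cite{S1} later weakened the hypothesis of (b) to the
non-vanishing of a~power of the Stiefel-Whitney class, as had been
conjectured in~\cite{BK}. Further {\it test graphs}, i.e., graphs $T$
for which $k$-connectivity of $\thom(T,G)$ forces
$\chi(G)\geq k+1+\chi(T)$, were found in \cite{BK2,DS,S1,S2}.

The constants in Theorem~\ref{thm:known} cannot be raised, because of
the next result. It was proved by \v{C}uki\'c and Kozlov \cite{CK} for
the maximal degree, and by Malen in the form given here.

\begin{thm}\label{thm:malen}
{\rm (Malen, \cite{Ma}).} If $T$ is $d$-degenerate, then
$\thom(T,K_n)$ is $(n-d-2)$-connected.
\end{thm}

To gain more colors one therefore has to use graphs of higher degree.
The general form of the Lov\'asz conjecture says that each unit of
degree gains one color.

\begin{conj}\label{conj}
{\rm (Lov\'asz, see \cite{BW,DS}).} Let $d\geq 1$, $k\geq 0$, and let
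$G$ be a~graph with at least one edge. If $\thom(T,G)$ is empty or
$k$-connected for every graph $T$ of maximal degree at most $d$, then
$\chi(G)\geq k+d+2$.
\end{conj}

The cases $d=1,2$ follow from Theorem~\ref{thm:known}. For larger $d$
two weaker bounds are known. Brightwell and Winkler \cite{BW}, who
studied the case $k=0$, proved $\chi(G)\geq(d+3)/2$; see also
\cite{FKM}. Dochtermann and Schultz \cite{DS} obtained a~bound which
grows with both $k$ and $d$. They use twisted toroidal graphs, which are
$3^j$-regular in dimension~$j$, and which give at most
$k+3+\lfloor\log_3 d\rfloor$.

\subsection{The statement of the results.} $\,$ \vspace{5pt}

Our main theorem gives the full bound $k+d+2$ for the class of graphs
in Theorem~\ref{thm:malen}. It suffices to test with bipartite graphs.
These map to every graph with an edge, so the alternative ``empty''
does not arise.

\begin{thm}\label{thm:main}
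Let $G$ be a~graph, and let $d\geq 1$, $k\geq 0$.
\begin{enumerate}
\item[(a)] If $\thom(T,G)$ is $k$-connected for every $d$-degenerate
bipartite graph $T$, then $\cn(G)$ is $(k+d-1)$-connected, and
\[\chi(G)\geq k+d+2.\]
\item[(b)] If $\thom(T,G)$ is $k$-connected for every bipartite graph
$T$ of maximal degree at most $d$, then $\cn(G)$ is
$(k+\lfloor\log_2 d\rfloor)$-connected, and
\[\chi(G)\geq k+3+\lfloor\log_2 d\rfloor.\]
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:malen}, part (a) is attained by $G=K_{k+d+2}$, for
all $k$ and~$d$. Part (b) exceeds the bound of \cite{DS} for every
$d\geq 4$.

In Theorem~\ref{thm:known}(b) a~single graph does the testing, and it
can be chosen to map to any given non-bipartite graph. This also
extends to all~$d$.

\begin{thm}\label{thm:single}
Let $d\geq 2$, and let $H$ be a~graph such that $\cn(H)$ is
$(d-2)$-connected. There exists a~$d$-degenerate graph $T$, with
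a~homomorphism $T\ra H$, such that for all graphs $G$ and all $k\geq -1$,
\[\text{if $\thom(T,G)$ is $k$-connected, then $\chi(G)\geq k+d+2$.}\]
\end{thm}

Again $G=K_{k+d+2}$ gives equality. By \cite{Lo}, we may take for $H$
the Kneser graph of the $s$-subsets of $[2s+d-1]$. Hence the odd girth
of $T$ can be arbitrarily large.

The change from maximal degree to degeneracy in
Theorem~\ref{thm:main}(a) cannot be avoided: Conjecture~\ref{conj} is
false.

\begin{thm}\label{thm:counter}
Let $d\geq 3$, $k\geq 1$. There exists a~triangle-free graph $G$ with
$\chi(G)\leq k+d+1$, such that $\thom(T,G)$ is $k$-connected for every
triangle-free graph $T$ of maximal degree at most~$d$.
\end{thm}

Let $f(k,d)$ be the least chromatic number of a~graph which satisfies
the hypothesis of Conjecture~\ref{conj}. Theorems \ref{thm:malen},
\ref{thm:main}(b), and \ref{thm:counter} together give the following.

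\begin{crl}
Let $k\geq 1$. Then Conjecture~\ref{conj} holds if and only if
$d\leq 2$. We have
\[k+3+\lfloor\log_2 d\rfloor\leq f(k,d)\leq k+d+1,\quad
\text{for } d\geq 3,\]
and $f(k,1)=k+3$, $f(k,2)=f(k,3)=k+4$, $f(k,4)=k+5$.
\end{crl}

\begin{rem}
We do not determine $f(k,d)$ for $d\geq 5$, and when $d$ is large
compared to $k$ the lower bound of \cite{BW} remains the better one.
We also do not decide the case $k=0$, $d\geq 3$, of
Conjecture~\ref{conj}.
\end{rem}

\subsection{Plan of the paper.} $\,$ \vspace{5pt}

In Section~\ref{s:idea}, we state three auxiliary theorems, and derive
Theorems~\ref{thm:main} and~\ref{thm:counter} from them.

In Section~\ref{s:list}, we set up a~fiber lemma, and use it to compare
$\thom$ complexes with the spaces of maps from a~torus to $\cn(G)$.

In Section~\ref{s:test}, we construct the graphs of
Theorem~\ref{thm:single}.

In Section~\ref{s:brooks}, we prove a~theorem of Brooks type for the
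connectivity of $\thom(T,K_n)$.

In Section~\ref{s:real}, we show that a~finite set of local
restrictions on colorings can be encoded in a~finite graph.

\section{The idea of the proofs.}\label{s:idea}

\subsection{Incidence graphs of tori and the lower bounds.}
$\,$ \vspace{5pt}

Let $j\geq 1$, and let $M$ be a~simplicial or cubical decomposition of
the torus $\dt^j=(\dr/\dz)^j$. We denote by $I(M)$ the bipartite graph
which joins each $j$-cell of $M$ to the vertices of that cell.

\begin{thm}\label{thm:torus}
Let $k\geq 0$. If $\thom(I(M),G)$ is $k$-connected for decompositions
$M$ of $\dt^j$ of arbitrarily small mesh, then $\cn(G)$ is
$(k+j)$-connected.
\end{thm}

This is proved in Section~\ref{s:list}. The idea of approximating
mapping spaces by $\thom$ complexes comes from \cite{S1} and
\cite{DS}. We use incidence graphs because they are much sparser than
the $1$-skeleta used in~\cite{DS}.

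\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:main}.} For $d=1$ take $T=K_2$, so
assume $d\geq 2$. If $M$ is a~triangulation of $\dt^{d-1}$, then $I(M)$
is $d$-degenerate: list the vertices of $M$ first, and the maximal
simplices after them. If $M$ is the decomposition of $\dt^j$ into $m^j$
equal cubes, $m\geq 3$, then $I(M)$ is $2^j$-regular. So
Theorem~\ref{thm:torus} applies with $j=d-1$ in (a), and with
$j=\lfloor\log_2 d\rfloor$ in~(b). The bounds for $\chi(G)$ follow from
Theorem~\ref{thm:known}(a). \qed

\subsection{Crowns and forbidden patterns.} $\,$ \vspace{5pt}

The {\it crown} $W_d=K_2\times K_{d+1}$ has vertices $a_0,\dots,a_d$,
$b_0,\dots,b_d$, and edges $a_ib_j$, for $i\neq j$. It is $d$-regular.
Nilakantan and Shukla \cite{NS} asked for which graphs the bound of
\v{C}uki\'c and Kozlov is attained, and showed that the crowns attain it. In
the range which we need there are no other connected triangle-free
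examples.

\begin{thm}\label{thm:brooks}
Let $d\geq 3$, $k\geq 1$. Let $T$ be a~connected triangle-free graph of
maximal degree at most $d$, not isomorphic to $W_d$. Then
$\thom(T,K_{k+d+1})$ is $k$-connected.
\end{thm}

The proof is in Section~\ref{s:brooks}. The statement fails for $k=0$,
since a~covering map $T\ra K_{d+1}$ is an~isolated point of
$\thom(T,K_{d+1})$. The components in that case were described by
Feghali, Johnson, and Paulusma~\cite{FJP}.

Thus only triangles and crowns prevent $K_{k+d+1}$ from being
a~counterexample to Conjecture~\ref{conj}. Both are local, and we shall
remove them by local rules.

\begin{df}
A~{\bf pattern} is a~connected graph $F$ with at least one edge,
together with a~map $c:V(F)\ra[n]$. An~{\bf occurrence} of it in a~cell
$\eta$ of $\thom(T,K_n)$ is a~homomorphism $\phi:F\ra T$, such that
$c(p)\in\eta(\phi(p))$, for all $p\in V(F)$. For a~set $\cf$ of patterns,
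$\col(T)$ is the subcomplex of $\thom(T,K_n)$ consisting of the cells
in which no pattern from $\cf$ occurs.
\end{df}

\begin{thm}\label{thm:real}
Let $n,d\geq 1$, $k\geq 0$, and let $\cf$ be a~finite set of patterns.
There exists a~graph $G$ with $\chi(G)\leq n$, such that for every
graph $T$ of maximal degree at most $d$, and every $-1\leq i\leq k$, the
complex $\thom(T,G)$ is $i$-connected if and only if $\col(T)$ is.
\end{thm}

This is proved in Section~\ref{s:real}. The case $i=-1$ concerns only
the existence of homomorphisms, and results of that kind are due to
H\"aggkvist and Hell \cite{HH}, and to Dreyer, Malon, and
Ne\v{s}et\v{r}il~\cite{DMN}. What we add is the control of the
topology.

\subsection{Completing the construction of the counterexamples.}
$\,$ \vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:counter}.} Set $n=k+d+1$. Let $\cf$
consist of $K_3$ with all possible maps $c$, and of $W_d$ with all maps
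$c(a_i)=c(b_i)=c_i$, where $c_0,\dots,c_d$ are distinct. Take $G$ from
Theorem~\ref{thm:real}. Since $\col(K_3)$ is empty, $G$ is
triangle-free.

It remains to show that $\col(T)$ is $k$-connected for every
triangle-free $T$ of maximal degree at most~$d$. Patterns are connected,
so $\col$ takes disjoint unions to products, and we may assume that $T$
is connected.

We claim that any occurrence $\phi:W_d\ra T$ of a~crown pattern in
a~cell $\eta$ is injective. Let $i\neq j$. If $\phi(a_i)=\phi(a_j)$,
then the adjacent vertices $\phi(a_i)$ and $\phi(b_j)$ both have $c_j$
in their lists, which is impossible. In the same way
$\phi(b_i)\neq\phi(b_j)$, and clearly $\phi(a_i)\neq\phi(b_j)$.
Finally, if $\phi(a_i)=\phi(b_i)$, then the path $a_ib_ja_lb_i$, with
$i,j,l$ distinct, is mapped to a~triangle. This proves the claim.

Since $W_d$ is $d$-regular and $T$ is connected, such a~$\phi$ is an
isomorphism. So for $T\not\cong W_d$ we have $\col(T)=\thom(T,K_n)$,
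and Theorem~\ref{thm:brooks} applies.

Let now $T=W_d$. Its automorphisms permute the pairs $\{a_i,b_i\}$,
as these are the only pairs at distance~$3$. Furthermore, colors
$c_i\in\eta(a_i)\cap\eta(b_i)$ belonging to different indices are
distinct. Hence a~pattern occurs in $\eta$ exactly when
$\eta(a_i)\cap\eta(b_i)\neq\emptyset$ for all $i$, that is
\[\col(W_d)=\bigcup_{i=0}^d\thom(W_d+a_ib_i,K_n).\]
The intersection of one or more of these complexes is
$\thom(T',K_n)$, where $T'$ is a~bipartite graph in which some $a_i$
and $b_i$ are each adjacent to the whole opposite side. Deleting
a~vertex whose neighborhood is contained in that of another vertex does
not change the homotopy type of $\thom(-,K_n)$, see
\cite[Proposition~5.1]{BK2}. Therefore
$\thom(T',K_n)\simeq\thom(K_2,K_n)\cong S^{n-2}$, which is
$k$-connected. A~finite union of subcomplexes, all of whose
intersections are $k$-connected, is $k$-connected by the nerve theorem
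\cite[Theorem~10.6]{Bj}. \qed

\section{List complexes and mapping spaces}\label{s:list}

\subsection{The fiber lemma.} $\,$ \vspace{5pt}

Let $V$ and $\Lambda$ be finite sets. A~{\it list complex} on
$(V,\Lambda)$ is a~subcomplex of the product of copies, indexed by $V$,
of the simplex with vertex set~$\Lambda$. Its cells are maps
$\eta:V\ra 2^\Lambda\sm\{\emptyset\}$, and
$\dim\eta=\sum_{v}(|\eta(v)|-1)$.

A~{\it projection} $\pi:Y\ra Z$ of list complexes is a~map which either
forgets some of the lists, or applies a~fixed map $\Lambda\ra\Lambda'$
to all of them. Its {\it fiber} over a~cell $\zeta$ is the poset of
the cells $\eta$ with $\pi(\eta)=\zeta$.

\begin{lm}\label{lm:fiber}
Let $\pi:Y\ra Z$ be a~projection, and let $k\geq -1$. If the fibers
over all cells of dimension at most $k+1$ are $k$-connected, then $Y$
is $k$-connected if and only if $Z$ is.
\end{lm}

\pr Let $Z'$ be the $(k+1)$-skeleton of $Z$. Its preimage $Y'$ contains
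the $(k+1)$-skeleton of $Y$, so it is enough to compare the face posets
of $Y'$ and~$Z'$. Fix $\zeta\in Z'$. Each $\eta\in Y'$ with
$\pi(\eta)\geq\zeta$ has a~largest face $r(\eta)$ which is mapped
to~$\zeta$. The map $r$ is order-preserving, and $r(\eta)\leq\eta$, so
$\pi^{-1}(Z'_{\geq\zeta})$ is homotopy equivalent to the fiber
over~$\zeta$. We conclude by Quillen's fiber theorem
\cite[Theorem~10.5]{Bj}: if $\pi:P\ra Q$ is a~poset map, and all
$\pi^{-1}(Q_{\geq q})$ are $k$-connected, then $P$ is $k$-connected if
and only if $Q$ is. \qed

\subsection{Maps from a~torus to the neighborhood complex.}
$\,$ \vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:torus}.} The hypothesis implies that
$G$ has an edge, so $\cn(G)$ is non-empty. We first show that
$\map(\dt^j,\cn(G))$ is $k$-connected. This means that, for
$0\leq i\leq k$, every map $h:\dt^j\times S^i\ra\cn(G)$ extends over
$\dt^j\times B^{i+1}$.

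The preimages under $h$ of the open stars of the vertices cover
$\dt^j\times S^i$. By the Lebesgue number lemma, we can choose $M$ as
in the hypothesis, and a~triangulation $L$ of $S^i$, with the following
property. For all vertices $x$ of $M$ and $y$ of $L$, the map $h$ takes
the product of the closed stars of $x$ and $y$ into the open star of
some vertex $g(x,y)$ of $\cn(G)$. Consequently:
\begin{itemize}
\item[$(*)$] if $p$ lies in a~closed cell $\sigma$ of $M$, and $q$ lies
in a~closed simplex $\rho$ of $L$, then $g(x,y)$ belongs to the carrier
of $h(p,q)$, for all vertices $x\in\sigma$, $y\in\rho$.
\end{itemize}

Let $Y$ be the list complex on $(V(M),V(G))$ consisting of all $\eta$
such that, for each $j$-cell $\sigma$, the set
$\bigcup_{x\in\sigma}\eta(x)$ has a~common neighbor. Forgetting the
lists of the $j$-cells is a~projection $\thom(I(M),G)\ra Y$. Its fibers
are face posets of products of simplices, so $Y$ is $k$-connected by
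Lemma~\ref{lm:fiber}.

A~point of $Y$ is a~family $\mu=(\mu_x)_{x\in V(M)}$ of convex
combinations of vertices of~$G$. Take a~partition of unity
$(\varphi_x)$ subordinate to the open stars of the vertices of~$M$, so
that $\varphi_x$ vanishes on every closed cell not containing~$x$. Let
$(\psi_y)$ be the barycentric coordinates on~$L$. Define
\begin{align*}
e&:\dt^j\times Y\ra\cn(G), & e(p,\mu)&=\sum_x\varphi_x(p)\,\mu_x,\\
u&:S^i\ra Y, & u(q)_x&=\sum_y\psi_y(q)\,g(x,y).
\end{align*}
The first map is well-defined by the definition of $Y$, and the second
by~$(*)$. Again by $(*)$, the point $e(p,u(q))$ lies in the carrier of
$h(p,q)$, so the map $(p,q)\mapsto e(p,u(q))$ is homotopic to~$h$.
Since $u$ extends over $B^{i+1}$, the map $h$ extends over
$\dt^j\times B^{i+1}$.

Next, let $X$ be a~space such that $\map(S^1,X)$ is $m$-connected, for
some $m\geq 0$. The evaluation fibration
$\Omega X\ra\map(S^1,X)\ra X$ has a~section. Hence $X$ is
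$m$-connected, and the map from $\pi_{m+1}(X)=\pi_m(\Omega X)$ to
$\pi_m(\map(S^1,X))$ has trivial kernel. So $X$ is $(m+1)$-connected.
Applying this $j$ times, with
$\map(\dt^l,\cn(G))=\map(S^1,\map(\dt^{l-1},\cn(G)))$, we see that
$\cn(G)$ is $(k+j)$-connected. \qed

\section{Test graphs of degeneracy $d$}\label{s:test}

\subsection{The criterion of Schultz.} $\,$ \vspace{5pt}

For a~free $\dz_2$-space $X$, let $\hgt X$ be the largest $m$ such that
the $m$th power of its Stiefel-Whitney class is nonzero. Recall that
$\hgt X\geq k+1$ if $X$ is $k$-connected, and that
$\hgt\thom(K_2,G)\leq\chi(G)-2$. Let $\tau$ denote the involution of
$\thom(K_2,-)$ which swaps the two lists.

\begin{thm}\label{thm:schultz}
{\rm (Schultz, \cite{S1}).} Let $T$ be a~graph with an involution
$\gamma$ which flips an edge. Assume that there is a~map
$s:S^j\ra\thom(K_2,T)$, such that
\[s(-x)=\tau s(x),\qquad s(-x_0,x_1,\dots,x_j)=\gamma s(x_0,x_1,\dots,x_j).\]
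Then $\hgt\thom(T,G)+j\leq\hgt\thom(K_2,G)$, whenever $\thom(T,G)$ is
non-empty.
\end{thm}

For such a~graph $T$, the $k$-connectivity of $\thom(T,G)$ implies
$\chi(G)\geq k+j+3$. We have to reach $j=d-1$ with a~$d$-degenerate
graph.

\subsection{Unfolding a~graph.} $\,$ \vspace{5pt}

We use a~variant of Zykov's construction~\cite{Zy}. Let $F$ be a~graph,
and let $Z_0$ be a~subgraph with all vertices of $F$ and at most one
edge. We define graphs $Z_0\subseteq Z_1\subseteq\cdots$, with
homomorphisms $p:Z_t\ra F$ extending the inclusion of~$Z_0$. To obtain
$Z_{t+1}$, consider all pairs $(v,A)$, where $v\in V(F)$,
$A\subseteq V(Z_t)$, $1\leq|A|\leq d$, and $p(A)\subseteq N(v)$. For
each pair add a~new vertex, join it to the vertices of $A$, and map it
to~$v$.

Each $Z_t$ is finite and $d$-degenerate. Let $Z$ be their union. By
$\cn(Z)$ and $\thom(K_2,Z)$ we mean the unions of the corresponding
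complexes for the graphs~$Z_t$.

\begin{lm}\label{lm:unfold}
If $\cn(F)$ is $(d-2)$-connected, then so is $\thom(K_2,Z)$.
\end{lm}

\pr Let $K$ be the complex of all finite sets $A\subseteq V(Z)$ with
$p(A)\in\cn(F)$. Since $V(F)\subseteq V(Z)$, and $A\cup p(A)\in K$ for
$A\in K$, the complex $K$ deformation retracts onto $\cn(F)$. By
construction, $\cn(Z)$ is a~subcomplex of $K$ containing its
$(d-1)$-skeleton. So $\cn(Z)$ is $(d-2)$-connected. The equivalences
$\thom(K_2,Z_t)\ra\cn(Z_t)$ commute with the inclusions, hence
$\thom(K_2,Z)$ has the same homotopy groups as $\cn(Z)$. \qed

\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:single}.} Let $\gamma$ be the
involution of the direct product $H\times H$ which swaps the factors.
Choose an edge $ab$ of~$H$. The edge $e$ from $(a,b)$ to $(b,a)$ is
flipped by~$\gamma$. Let $Z$ be the unfolding of $H$ starting with no
edges, and let $Z'=\bigcup_t Z'_t$ be the unfolding of $H\times H$
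starting with~$e$. The involution $\gamma$ extends to every $Z'_t$, and
the diagonal of $H\times H$ induces an embedding of $Z$ in $Z'$, whose
image is fixed pointwise.

Taking the product of the two projections of a~simplex is a~closure
operator on the face poset of $\cn(H\times H)$, which shows that
$\cn(H\times H)\simeq\cn(H)\times\cn(H)$. By Lemma~\ref{lm:unfold},
both $\thom(K_2,Z)$ and $\thom(K_2,Z')$ are $(d-2)$-connected.

Choose $g:S^{d-2}\ra\thom(K_2,Z)\subseteq\thom(K_2,Z')$ with
$g(-x)=\tau g(x)$. Note that $\gamma g=g$. The edge $e$, viewed as
a~vertex of $\thom(K_2,Z')$, is fixed by $\tau\gamma$, and we set
$g(0)=e$. Decompose $B^{d-1}$ as the cone over a~centrally symmetric
triangulation of its boundary. The cells on which $g$ is not yet
defined have dimension at most $d-1$, and are permuted freely by
$x\mapsto -x$. So $g$ extends to a~map $B^{d-1}\ra\thom(K_2,Z')$ with
$g(-x)=\tau\gamma g(x)$. As in \cite{S1}, for $(x_0,x)\in S^{d-1}$ put
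\[s(x_0,x)=\begin{cases} g(x),&\text{ if } x_0\geq 0;\\
\gamma g(x),&\text{ if } x_0\leq 0.\end{cases}\]
This map satisfies the two identities of Theorem~\ref{thm:schultz}. By
compactness, its image lies in $\thom(K_2,Z'_t)$, for some~$t$. The
graph $T=Z'_t$ is $d$-degenerate, it maps to $H\times H$ and hence
to~$H$, and Theorem~\ref{thm:schultz} applies to it with $j=d-1$. \qed

\section{The connectivity of $\thom(T,K_{k+d+1})$}\label{s:brooks}

In this section we prove Theorem~\ref{thm:brooks}. Set $n=k+d+1$, and
note that $n\geq d+2$. If the connected graph $T$ is not $d$-regular,
then it is $(d-1)$-degenerate, and Theorem~\ref{thm:malen} applies. So
we assume that $T$ is connected, triangle-free, and $d$-regular, and
that $\thom(T,K_n)$ is not $k$-connected. We shall show that
$T\cong W_d$.

\subsection{The missing cells.} $\,$ \vspace{5pt}

Fix a~vertex $v$, with neighbors $x_1,\dots,x_d$. The graph $T-v$ is
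$(d-1)$-degenerate, so $Y=\thom(T-v,K_n)$ is $k$-connected. Following
Csorba \cite{Cs} and Malen \cite{Ma}, let $X\subseteq Y$ consist of the
cells whose lists on $N(v)$ do not cover~$[n]$. The fibers of the
projection $\thom(T,K_n)\ra X$ are face posets of simplices. Hence $X$
is not $k$-connected.

A~cell $\eta$ of $Y$ which is not in $X$ has dimension at least
$n-d=k+1$. Equality holds exactly when $\eta(x_1),\dots,\eta(x_d)$
partition $[n]$ and all other lists are singletons. We call these
$(k+1)$-cells {\it missing}. A~missing cell is {\it essential} if the
inclusion of its boundary into $X$ is not null-homotopic.

\begin{lm}\label{lm:exist}
There exists an essential cell.
\end{lm}

\pr Otherwise the inclusion of the skeleton $X^{(k)}=Y^{(k)}$ into $X$
extends over the $k$-connected complex $Y^{(k+1)}$. Every map
$S^i\ra X$, $i\leq k$, can be deformed into $X^{(k)}$, and would then
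be null-homotopic. \qed

\begin{lm}\label{lm:moves}
Let $\eta$ be an essential cell, and let $u$ be a~vertex of $T-v$.
Assume that the color $c$ is neither in $\eta(u)$, nor in the list of
a~neighbor of $u$ in $T-v$.
\begin{enumerate}
\item[(a)] If $u\notin N(v)$, then replacing $\eta(u)$ by $\{c\}$ gives
an essential cell.
\item[(b)] If $u=x_i$ and $c\in\eta(x_j)$, then $|\eta(x_j)|\geq 2$, and
moving $c$ from $\eta(x_j)$ to $\eta(x_i)$ gives an essential cell.
\end{enumerate}
\end{lm}

\pr Adding $c$ to $\eta(u)$ gives a~$(k+2)$-cell $\theta$ of~$Y$. Let
$B$ be the boundary of the polytope $\theta$, with the interior of the
facet $\eta$ removed. This is a~ball bounded by $\partial\eta$, so the
inclusion $\partial\eta\ra X$ does not extend over~$B$.

In case (b), if $\eta(x_j)=\{c\}$, then $\eta$ is the only facet of
$\theta$ outside of~$X$. Then $B\subseteq X$, a~contradiction. In the
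remaining cases $\theta$ has exactly one further facet outside of $X$,
namely the missing cell $\eta'$ described in the statement. If $\eta'$
were not essential, then the inclusion of $B\sm\text{int}\,\eta'$ into
$X$ would extend over $B$, again a~contradiction. \qed

\subsection{The local structure of $T$.} $\,$ \vspace{5pt}

\begin{lm}\label{lm:local}
There are vertices $w_1,\dots,w_d$, such that
\[N(w_j)\cap N(v)=N(v)\sm\{x_j\},\qquad
N(x_i)=\{v\}\cup\{w_j\,|\,j\neq i\},\]
for all $i,j\in[d]$.
\end{lm}

\pr Fix $i$, and choose an essential cell $\eta$ with $|\eta(x_i)|$
maximal. By Lemma~\ref{lm:moves}(b), every color outside of $\eta(x_i)$
occurs on a~neighbor of~$x_i$. There are at least $d-1$ such colors. On
the other hand, $x_i$ has $d-1$ neighbors in $T-v$. Since there are no
triangles, none of them lies in $N(v)$, so their lists are singletons.
It follows that $\eta(x_j)=\{c_j\}$ is a~singleton for each $j\neq i$,
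and that the neighbors of $x_i$ in $T-v$ can be denoted by $w_{ij}$,
$j\neq i$, so that $\eta(w_{ij})=\{c_j\}$. In particular, $w_{ij}$ is
not adjacent to~$x_j$.

Assume that $w=w_{ij}$ is not adjacent to $x_l$, for some $l\neq i,j$.
Let $z$ be a~neighbor of $w$ with $c_l\in\eta(z)$. Then $z\notin N(v)$,
since $x_l$ is the only vertex of $N(v)$ carrying~$c_l$. Also $z$ is
not adjacent to $x_i$, since $x_i,w,z$ would form a~triangle. So the
$d$ neighbors of $z$ have singleton lists. As $n\geq d+2$,
Lemma~\ref{lm:moves}(a) allows us to give $z$ a~different color.

Do this for all such $z$ in turn. No list on $N(v)$ or on $N(x_i)$ is
changed. After that, Lemma~\ref{lm:moves}(a) allows us to recolor $w$
with~$c_l$. In the resulting essential cell the color $c_j$ does not
occur on any neighbor of $x_i$, and the list of $x_j$ is $\{c_j\}$.
This contradicts Lemma~\ref{lm:moves}(b).

Thus $N(w_{ij})\cap N(v)=N(v)\sm\{x_j\}$, for all $i\neq j$. If
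$i,i'\neq j$, then $w_{ij}$ is a~neighbor of $x_{i'}$ which is not
adjacent to $x_j$, hence $w_{ij}=w_{i'j}$. We denote this vertex
by~$w_j$. \qed

\vspace{5pt}

\nin{\bf Proof of Theorem~\ref{thm:brooks}.} Each $w_j$ has exactly one
neighbor $y_j$ outside of $N(v)$. The vertex $v$ was arbitrary, so we
may apply Lemma~\ref{lm:local} with $x_i$ in its place. This gives
a~vertex which is adjacent to all $w_j$, $j\neq i$, but not to~$v$. It
is equal to $y_j$, for all $j\neq i$. Since $d\geq 3$, it follows that
$y_1=\dots=y_d=:y$.

The vertices $v,w_1,\dots,w_d$ and $y,x_1,\dots,x_d$ are now the two
sides of a~copy of~$W_d$. As $T$ is connected and $d$-regular, we get
$T\cong W_d$. \qed

\section{Graphs defined by forbidden patterns}\label{s:real}

Finally, we prove Theorem~\ref{thm:real}. A~vertex of $G$ will record
the sequences of colors on the short walks which end in it. Such
records cannot tell whether a~walk revisits a~vertex, so we supplement
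the colors with auxiliary tags.

\subsection{The construction of $G$.} $\,$ \vspace{5pt}

Add to $\cf$ the $n$ patterns which consist of one edge with equally
colored ends. This does not change $\col(T)$. For each $(F,c)\in\cf$
fix a~walk $p_0,\dots,p_s$ which traverses every edge of~$F$, taking
$s=1$ if $F$ is an edge. Let $R$ be the largest of these numbers $s$,
and set
\[D=n(d+1)^R,\qquad m=D+k+2,\qquad\Lambda=[n]\times[m].\]
An element of $\Lambda$ is a~{\it letter}, consisting of a~{\it color}
and a~{\it tag}. The {\it forbidden words} are the words
\begin{equation}\label{eq:word}
(c(p_0),t(p_0))\,(c(p_1),t(p_1))\,\dots\,(c(p_s),t(p_s)),
\end{equation}
where $(F,c)\in\cf$, and $t:V(F)\ra[m]$ is an arbitrary map.

A~vertex of $G$ is a~set $P$ of non-forbidden words of length at most
$R+1$, which all end in the same letter $\ell(P)$, and which include
the one-letter word $\ell(P)$. Two vertices $P$ and $P'$ are adjacent
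if
\begin{equation}\label{eq:adj}
w\,\ell(P')\in P',\quad\text{for all $w\in P$ of length at most $R$,}
\end{equation}
and the same holds with $P$ and $P'$ interchanged. This is a~form of
the usual construction of the dual of a~finite set of paths,
cf.~\cite{NT}.

If $P$ and $P'$ are adjacent, then the word $\ell(P)\ell(P')$ is not
forbidden, so its two colors are different. Hence $G$ has no loops, and
$\chi(G)\leq n$.

Let $T$ have maximal degree at most~$d$. Given
$\xi:V(T)\ra 2^\Lambda\sm\{\emptyset\}$, we say that a~word
$\ell_0\dots\ell_s$ is {\it read} along a~walk $v_0,\dots,v_s$ in $T$,
if $\ell_i\in\xi(v_i)$ for all~$i$. Let $X(T)$ be the list complex of
all $\xi$ in which no forbidden word is read. By Lemma~\ref{lm:fiber},
Theorem~\ref{thm:real} follows from Lemmata~\ref{lm:words}
and~\ref{lm:tags} below.

\subsection{Forgetting the words.} $\,$ \vspace{5pt}

\begin{lm}\label{lm:words}
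The map $P\mapsto\ell(P)$ induces a~projection $\thom(T,G)\ra X(T)$,
all of whose fibers are contractible.
\end{lm}

\pr For $\xi:V(T)\ra 2^\Lambda\sm\{\emptyset\}$ and $\ell\in\xi(v)$, let
$Q(v,\ell)$ be the set of the words of length at most $R+1$ which end
in $\ell$ and are read along a~walk ending in~$v$. If a~cell $\eta$ of
$\thom(T,G)$ is mapped to $\xi$, then \eqref{eq:adj} and induction on
the length of the word give
\[Q(v,\ell(P))\subseteq P,\quad\text{for all } P\in\eta(v).\]
In particular, $\xi\in X(T)$, so the projection is well-defined.

Now fix $\xi\in X(T)$. The cell
$\eta_0(v)=\{Q(v,\ell)\,|\,\ell\in\xi(v)\}$ lies in the fiber
over~$\xi$. For $1\leq j\leq R+1$, let $E_j$ consist of those $\eta$ in
this fiber, for which each $P\in\eta(v)$, $v\in V(T)$, has the same
words of length at most $j$ as $Q(v,\ell(P))$. Then $E_1$ is the whole
fiber, and $E_{R+1}=\{\eta_0\}$. It is enough to show that
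$E_{j-1}\simeq E_j$, for $2\leq j\leq R+1$.

Let $\eta\in E_{j-1}$. Define $\eta^-$ by deleting from each
$P\in\eta(v)$ the words of length $j$ which are not in $Q(v,\ell(P))$.
We claim that the union $\eta\cup\eta^-$, taken list by list, is a~cell
of $\thom(T,G)$. Take an edge $vv'$ of $T$, vertices $P\in\eta(v)$ and
$P'\in\eta(v')$, and a~word $w\in P$ of length at most~$R$. We only
need to check that $w\,\ell(P')$ is not deleted from~$P'$. This is
clear unless $w$ has length $j-1$. In that case $w\in Q(v,\ell(P))$,
and therefore $w\,\ell(P')\in Q(v',\ell(P'))$. The claim follows.

Thus $\eta\leq\eta\cup\eta^-\geq\eta^-$, where all three expressions
define order-preserving maps from $E_{j-1}$ to itself. The last one is
a~retraction onto~$E_j$, so $E_{j-1}\simeq E_j$. \qed

\subsection{Forgetting the tags.} $\,$ \vspace{5pt}

\begin{lm}\label{lm:tags}
The map $\Lambda\ra[n]$ induces a~projection $X(T)\ra\col(T)$, all of
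whose fibers are $k$-connected.
\end{lm}

\pr Let $\xi\in X(T)$, and let $\eta$ be obtained by forgetting the
tags. Suppose that $(F,c)\in\cf$, and that a~homomorphism $\phi:F\ra T$
satisfies $c(p)\in\eta(\phi(p))$ for all~$p$. Choose $t(p)$ with
$(c(p),t(p))\in\xi(\phi(p))$. Then the word \eqref{eq:word} is read
along $\phi(p_0),\dots,\phi(p_s)$, a~contradiction. Applied to the
one-edge patterns this shows that $\eta\in\thom(T,K_n)$, and applied to
the others it shows that $\eta\in\col(T)$.

Now fix $\eta\in\col(T)$, and set $V=\{(v,a)\,|\,a\in\eta(v)\}$. The
fiber over $\eta$ is the face poset of a~list complex $Y$ on $(V,[m])$,
where $\xi$ corresponds to the cell
$\theta(v,a)=\{t\,|\,(a,t)\in\xi(v)\}$.

Call two distinct elements $(v,a)$ and $(v',a')$ of $V$ {\it close} if
the distance from $v$ to $v'$ is at most~$R$. This defines a~graph
$\Gamma$ on $V$, of maximal degree at most~$D$. Call a~tag {\it fresh}
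for $x\in V$ if it is not in the list of any element close to~$x$. We
need two facts.
\begin{enumerate}
\item[(1)] If close elements have disjoint lists in $\theta$, then
$\theta\in Y$.
\item[(2)] If $\theta\in Y$, and $t_0$ is fresh for $x$, then adding
$t_0$ to $\theta(x)$ gives a~cell of~$Y$.
\end{enumerate}

In either case, suppose that the word \eqref{eq:word} is read along
$v_0,\dots,v_s$ in the cell in question. Set $x_i=(v_i,c(p_i))$. Then
$t(p_i)$ is in the list of $x_i$, and any two of the $x_i$ are equal or
close.

In (1) it follows that $p_i=p_j$ implies $x_i=x_j$. So $p_i\mapsto v_i$
is a~well-defined occurrence of $(F,c)$ in $\eta$, a~contradiction.

In (2), assume that $x_i=x$ and $t(p_i)=t_0$. Since $t_0$ is fresh, we
have $x_j=x$ for all $j$ with $p_j=p_i$. So we may redefine $t(p_i)$ to
be any element of $\theta(x)$. Doing this for all such vertices $p_i$,
we obtain a~forbidden word which is read in $\theta$, again
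a~contradiction.

Order the elements of $V$. Let $Y_j\subseteq Y$ consist of the cells
in which the list of each of the first $j$ elements is disjoint from
the lists of all elements close to it. Then $Y_0=Y$, and by (1) we have
$Y_{|V|}=\thom(\Gamma,K_m)$. Since $m-D-2=k$, the latter complex is
$k$-connected by Theorem~\ref{thm:malen}.

Let $x$ be the $j$th element, and let $Z$ be the image of $Y_{j-1}$
under the map which forgets the list of~$x$. In a~cell $\zeta$ of $Z$
of dimension at most $k+1$, the lists of the elements close to $x$
contain at most $D+k+1<m$ tags. So the set $\Phi$ of the tags which are
fresh for $x$ is non-empty. The fiber of $Y_{j-1}\ra Z$ over $\zeta$ is
the face poset of a~non-empty simplicial complex on~$[m]$. Adding
a~fresh tag preserves the disjointness conditions, so by (2) this
complex is a~cone, with any element of $\Phi$ as an apex. In particular
it contains the simplex~$\Phi$, and the faces of that simplex form the
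fiber of $Y_j\ra Z$ over~$\zeta$.

Both fibers are contractible. Applying Lemma~\ref{lm:fiber} twice, we
see that $Y_{j-1}$ is $k$-connected if $Y_j$ is. By descending
induction on $j$, the complex $Y$ is $k$-connected. \qed

\vspace{5pt}

This completes the proof of Theorem~\ref{thm:real}, and hence that of
Theorem~\ref{thm:counter}.

\begin{thebibliography}{99}

\bibitem{BK2} E.\ Babson, D.N.\ Kozlov, {\it Complexes of graph
homomorphisms}, Israel J.\ Math.\ {\bf 152} (2006), 285--312.

\bibitem{BK} E.\ Babson, D.N.\ Kozlov, {\it Proof of the Lov\'asz
conjecture}, Ann.\ of Math.\ (2) {\bf 165} (2007), 965--1007.

\bibitem{Bj} A.\ Bj\"orner, {\it Topological methods}, in: Handbook of
Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BW} G.R.\ Brightwell, P.\ Winkler, {\it Graph homomorphisms
and long range action}, in: Graphs, Morphisms and Statistical Physics,
DIMACS Series {\bf 63}, Amer.\ Math.\ Soc., 2004, 29--47.

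\bibitem{Cs} P.\ Csorba, {\it Non-tidy spaces and graph colorings},
Ph.D.\ thesis, ETH Z\"urich, 2005.

\bibitem{CK} S.Lj.\ \v{C}uki\'c, D.N.\ Kozlov, {\it Higher connectivity
of graph coloring complexes}, Int.\ Math.\ Res.\ Not.\ (2005),
1543--1562.

\bibitem{DS} A.\ Dochtermann, C.\ Schultz, {\it Topology of Hom
complexes and test graphs for bounding chromatic number}, Israel J.\
Math.\ {\bf 187} (2012), 371--417.

\bibitem{DMN} P.\ Dreyer, C.\ Malon, J.\ Ne\v{s}et\v{r}il, {\it
Universal $H$-colorable graphs without a given configuration}, Discrete
Math.\ {\bf 250} (2002), 245--252.

\bibitem{FKM} S.\ Fadnavis, M.\ Kahle, F.\ Martinez-Figueroa, {\it
Warmth and mobility of random graphs}, arXiv:1009.0792.

\bibitem{FJP} C.\ Feghali, M.\ Johnson, D.\ Paulusma, {\it
A~reconfigurations analogue of Brooks' theorem and its consequences},
J.\ Graph Theory {\bf 83} (2016), 340--358.

\bibitem{HH} R.\ H\"aggkvist, P.\ Hell, {\it Universality of $A$-mote
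graphs}, European J.\ Combin.\ {\bf 14} (1993), 23--27.

\bibitem{Lo} L.\ Lov\'asz, {\it Kneser's conjecture, chromatic number,
and homotopy}, J.\ Combin.\ Theory Ser.\ A {\bf 25} (1978), 319--324.

\bibitem{Ma} G.\ Malen, {\it Homomorphism complexes and $k$-cores},
arXiv:1601.07854.

\bibitem{NT} J.\ Ne\v{s}et\v{r}il, C.\ Tardif, {\it Duality theorems
for finite structures (characterising gaps and good
characterisations)}, J.\ Combin.\ Theory Ser.\ B {\bf 80} (2000),
80--97.

\bibitem{NS} N.\ Nilakantan, S.\ Shukla, {\it Connectedness of certain
graph coloring complexes}, arXiv:1702.03527.

\bibitem{S1} C.\ Schultz, {\it Graph colorings, spaces of edges and
spaces of circuits}, Adv.\ Math.\ {\bf 221} (2009), 1733--1756.

\bibitem{S2} C.\ Schultz, {\it The equivariant topology of stable
Kneser graphs}, J.\ Combin.\ Theory Ser.\ A {\bf 118} (2011),
2291--2318.

\bibitem{Zy} A.A.\ Zykov, {\it On some properties of linear complexes},
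Mat.\ Sbornik N.S.\ {\bf 24(66)} (1949), 163--188.

\end{thebibliography}

\end{document}
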